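\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof: }}
\newcommand{\examples}{{\bf Examples: }}
\newcommand{\remark}{{\bf Remark: }}
\newcommand{\remarks}{{\bf Remarks: }}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\hb}{\hfill$\square$\medskip}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\IC}{\mathrm{IC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
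\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\parskip1ex

\title{\bf Degenerate quantized Kac-Moody algebras and generic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the specialization at $q=0$ of the twisted quantized enveloping algebra of an arbitrary symmetrizable Kac-Moody algebra. It is shown to map onto the monoid ring of the composition monoid of a quiver with automorphism. For ordinary quivers, this proves a conjecture of Reineke. The map is bijective precisely in finite type. In every affine type, the degenerate algebra is nevertheless a monoid ring, and we give normal forms for this monoid. The proofs rest on an embedding of the composition monoid into Lusztig's canonical basis.
\end{abstract}

\section{Introduction}\label{intro}

In this paper, we extend Reineke's Degeneration Theorem (\cite{Re3}, Theorem 2.4) from semisimple Lie algebras to symmetrizable Kac-Moody algebras. That theorem concerns a twisted form $\cU_q^+$ of the positive part of a quantized enveloping algebra. For a Cartan matrix of finite type, it identifies the specialization $\cU_0^+$ at $q=0$ with the monoid ring, over $\QQ$, of the monoid of generic extensions of a Dynkin quiver with automorphism.

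Beyond finite type, generic extensions have to be formed for families of representations. This leads to the composition monoid $\sM$ of \cite{Re2}. For every symmetrizable generalized Cartan matrix, we construct a surjective ring homomorphism
$$\Phi:\cU_0^+\rightarrow\ZZ\sM$$
respecting the generators, and we show that it is bijective if and only if the matrix is of finite type (the Degeneration Theorem \ref{dqg}). We also identify $\sM$ with a subset of the canonical basis, defined without reference to quivers (the Realization Theorem \ref{real}). In all affine types, twisted ones included, we prove that $\cU_0^+$ is itself a monoid ring, and we determine the elements of this monoid and the kernel of $\Phi$ (the Parametrization Theorem \ref{para}).

For quivers without automorphism, the existence of $\Phi$ was conjectured by Reineke \cite{Re1,Re2}; we follow the formulation in the introduction of \cite{Wo}. It is shown in \cite{Re2} that the quantum Serre relations, specialized at $q=0$, hold in $\sM$. The difficulty is that they do not define $\cU_0^+$: new relations arise whenever a consequence of the Serre relations is divisible by $q$. Hubery \cite{Hu} proved the conjecture for the Kronecker quiver. Wolf \cite{Wo} proved it for Dynkin quivers, oriented cycles and extended Dynkin quivers, and described the kernel. These proofs depend on the classification of representations. We know of no earlier proof for a wild quiver, or for a non-symmetric Cartan matrix of infinite type.

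Our construction of $\Phi$ uses neither a classification nor any knowledge of the relations. By Lusztig's theory \cite{Lu1}, a monomial in $\cU_q^+$ is represented by the direct image of the constant sheaf on a variety of flags of representations. This variety is connected, so exactly one simple summand of the direct image has global cohomology in degree zero. This summand is the intersection complex of the corresponding element of $\sM$. Consequently, $\Phi$ is given by constant terms of coordinates in the canonical basis. Whether $\cU_0^+$ is itself a monoid ring in indefinite type is not decided here.

The material is arranged in the following way. Section \ref{state} contains the definitions, the main results and two examples. Section \ref{quiv} recalls the geometric tools, in particular Lusztig's theorem for quivers with automorphism. The map $\Phi$ is constructed in section \ref{comp} (Corollary \ref{phi}). In section \ref{ker}, we exhibit elements of its kernel in every infinite type (Proposition \ref{noninj}). Section \ref{aff} develops a straightening procedure in affine type. The theorems are assembled in section \ref{proofs}.

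\section{Statement of the results}\label{state}

Let $C=(a_{ij})$ be a symmetrizable generalized Cartan matrix over the totally ordered set $I=\{1<\ldots<n\}$. Let $s_i$ be the smallest positive integers with $s_ia_{ij}=s_ja_{ji}$. We write elements of $Q^+=\mathbf{N}I$ as $d=\sum_id_i\alpha_i$, and define a bilinear form by
$$\langle\alpha_i,\alpha_j\rangle=s_ia_{ij}\ \ (i<j),\qquad\langle\alpha_i,\alpha_i\rangle=s_i,\qquad\langle\alpha_i,\alpha_j\rangle=0\ \ (i>j).$$
Let $\cU_v^+$ be the $Q^+$-graded $\QQ(v)$-algebra with generators $E_i$ of degree $\alpha_i$, subject to the quantum Serre relations for $C$. As in \cite{Re3}, we twist its product by setting $x*y=v^{-\langle d,e\rangle}xy$ for $x,y$ of degrees $d,e$. For a word $w=i_1\ldots i_r$ in $I$, put $E_w=E_{i_1}*\ldots*E_{i_r}$.

Set $q=v^2$, $q_i=q^{s_i}$ and $\{p\}_i!=\prod_{m=1}^p(q_i^m-1)/(q_i-1)$. The defining relations of the $\QQ(v)$-algebra $(\cU_v^+,*)$ then read, for $i<j$ (see \cite{Re3}, Lemma 2.3):
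\begin{align}
\sum_{p+p'=1-a_{ij}}\frac{(-1)^{p'}q_i^{p'(p'-1)/2}}{\{p\}_i!\,\{p'\}_i!}\,E_{i^pji^{p'}}&=0,\label{serre1}\\
\sum_{p+p'=1-a_{ji}}\frac{(-1)^{p}q_j^{p(p-1)/2}}{\{p\}_j!\,\{p'\}_j!}\,E_{j^pij^{p'}}&=0.\label{serre2}
\end{align}

\begin{definition}
Let $\cU_q^+$ be the $\ZZ[q]$-span of all $E_w$, with multiplication $*$, and let $\cU_0^+=\cU_q^+/q\,\cU_q^+$. The quantic monoid $\sU$ is the multiplicative monoid formed by the classes of the $E_w$ in $\cU_0^+$.
\end{definition}

We also write $w$ for the class of $E_w$. For $d\in Q^+$, we denote by $(d)$ the word $1^{d_1}\ldots n^{d_n}$. The $\QQ[[q]]$-form used in \cite{Re3} arises from ours by extension of scalars, and its specialization is $\QQ\otimes\cU_0^+$.

Choose a quiver $\Gamma$ with an automorphism $\gamma$, acting on vertices and arrows, such that
\begin{itemize}
\item the $\gamma$-orbits in the vertex set $\Gamma_0$ are indexed by $I$, and the orbit $i$ has $s_i$ elements,
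\item for $i<j$, there are $-s_ia_{ij}$ arrows from the orbit $i$ to the orbit $j$, and there are no further arrows.
\end{itemize}
Such a pair exists by (\cite{Lu1}, 14.1.2). We identify $Q^+$ with the set of $\gamma$-fixed dimension vectors, so that $\langle,\rangle$ is the restriction of the Euler form of $\Gamma$.

Let $k$ be an algebraically closed field, and let $R_d$ be the affine space of $k$-representations of $\Gamma$ of dimension vector $d$. For a word $w=i_1\ldots i_r$ of degree $d$, let $\cE_w\subset R_d$ consist of the representations with a filtration
$$M=M_0\supset M_1\supset\ldots\supset M_r=0,\qquad\dimv M_{\nu-1}/M_\nu=\alpha_{i_\nu}.$$
This is an irreducible closed subvariety. For $X\subset R_d$ and $Y\subset R_e$, let $X*Y\subset R_{d+e}$ be the set of all extensions with quotient in $X$ and subrepresentation in $Y$. Then $\cE_w*\cE_{w'}=\cE_{ww'}$.

\begin{definition}
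The composition monoid $\sM$ of $(\Gamma,\gamma)$ is the set of all $\cE_w$, with multiplication $*$.
\end{definition}

For trivial $\gamma$, this is the composition monoid of \cite{Re2}. In finite type, it is the monoid of generic extensions of \cite{Re3}, a representation being identified with the closure of its orbit. Our main result is the following.

\begin{theorem}[Degeneration]\label{dqg}
Let $C$ be any symmetrizable generalized Cartan matrix.
\begin{enumerate}
\item There is a surjective ring homomorphism $\Phi:\cU_0^+\rightarrow\ZZ\sM$ such that $\Phi(w)=\cE_w$ for all words $w$.
\item If $C$ is of finite type, $\Phi$ is an isomorphism. Otherwise, neither $\Phi$ nor $\QQ\otimes\Phi$ is injective.
\end{enumerate}
\end{theorem}

\remarks
\begin{enumerate}
\item The proof of the first part does not use the absence of oriented cycles. It applies to every quiver without loops, if $\langle,\rangle$ is taken to be its Euler form. By the Ringel-Green theorem \cite{Gr}, $\cU_q^+$ is then the generic composition algebra. Thus, Reineke's conjecture holds for all such quivers.
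\item By the second part, $\sU$ is the quantic monoid of \cite{Re3} in finite type, and the Degeneration Theorem of that paper holds over $\ZZ$.
\end{enumerate}

Next, we describe $\sM$ in terms of $\cU_v^+$ alone. Let $\mathbf{B}$ be a set of representatives, modulo sign, of Lusztig's signed canonical basis (\cite{Lu1}, 14.2). By the $q$-binomial theorem, the coefficients in each of (\ref{serre1}) and (\ref{serre2}) sum to zero. Hence there is a linear form $\chi:\cU_v^+\rightarrow\QQ(v)$ with $\chi(E_w)=1$ for all $w$.

\begin{theorem}[Realization]\label{real}
Write $E_w=\sum_{b\in\mathbf{B}}c_{w,b}\,b$. The rational functions $c_{w,b}\,\chi(b)$ are regular at $v=0$. Their value there is $1$ for a single element $b=b(w)$, and $0$ for all others. Moreover,
$$\cE_w=\cE_{w'}\mbox{ if and only if }b(w)=b(w').$$
In particular, $\sM$ embeds into $\mathbf{B}$, and it depends neither on $k$ nor on the choice of $(\Gamma,\gamma)$.
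\end{theorem}

Finally, let $C$ be indecomposable of affine type, and take $k=\overline{\mathbf{F}}_p$. Then $\Gamma$ is an extended Dynkin quiver. Let $\delta\in Q^+$ be its minimal positive imaginary root, and let $\tau$ be the Auslander-Reiten translation.

A representation $N$ is called symmetric if $\gamma N\simeq N$. It is called aperiodic if there is no regular indecomposable $V$ such that all $\tau^mV$ are direct summands of $N$. In particular, an aperiodic $N$ has no summands in homogeneous tubes. For $N$ without such summands, let $X(N,l)$ be the set of representations isomorphic to $N\oplus H_1\oplus\ldots\oplus H_l$, where the $H_\nu$ are pairwise non-isomorphic homogeneous regular simples.

\begin{theorem}[Parametrization]\label{para}
Let $C$ be indecomposable of affine type.
\begin{enumerate}
\item The ring $\cU_0^+$ is the monoid ring $\ZZ\sU$.
\item To each isoclass of symmetric aperiodic representations $N$, one can attach words $w_N,w'_N$ such that every element of $\sU$ equals
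$$u(N,\mu)=w_N\cdot(\mu_1\delta)\cdot\ldots\cdot(\mu_r\delta)\cdot w'_N$$
for a unique $N$ and a unique partition $\mu$. We have $\Phi(u(N,\mu))=\overline{X(N,|\mu|)}$.
\item The ideal $\ker\Phi$ is generated by the elements $(l\delta)-(\delta)^l$ for $l\geq2$.
\end{enumerate}
\end{theorem}

\remark For symmetric $C$ and rational coefficients, the description of the kernel and a basis of PBW type are due to Hubery \cite{Hu} and Wolf \cite{Wo}.

\examples
\begin{enumerate}
\item Let $C$ be of type $A_2^{(2)}$, with $a_{12}=-1$ and $a_{21}=-4$. Then $\Gamma$ is the four subspace quiver, $\gamma$ permutes its sources cyclically, and $\delta=\alpha_1+2\alpha_2$. In each non-homogeneous tube, the two regular simples are interchanged by a power of $\gamma$. So symmetric aperiodic representations have no regular summands. Listing the symmetrized preprojectives and preinjectives in their natural order, we find that each element of $\sU$ has a unique expression
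$$2^{a_1}(12^4)^{a_2}(12^3)^{a_3}(1^32^8)^{a_4}\cdots\prod_\nu(1^{\mu_\nu}2^{2\mu_\nu})\cdots(1^22^3)^{b_4}(1^32^4)^{b_3}(12)^{b_2}1^{b_1}$$
with almost all exponents zero. In degree $2\delta$, the monoid $\sU$ has eleven elements and $\sM$ has ten: $\Phi$ identifies $122122$ with $112222$.
\item Let $a_{12}=a_{21}=-3$. By Proposition \ref{noninj}, $1^52^212-1^62^3$ is a non-zero element of $\ker\Phi$. This root system has no isotropic roots, so the third part of Theorem \ref{para} has no direct analogue in indefinite type.
\end{enumerate}

\section{Quivers with automorphisms and perverse sheaves}\label{quiv}

In sections \ref{quiv} to \ref{aff}, we assume $k=\overline{\mathbf{F}}_p$. Sheaves have coefficients in $\Lambda=\overline{\QQ}_\ell$, where $\ell\neq p$.

Let $\bd=(d^1,\ldots,d^r)$ be a sequence of dimension vectors with sum $d$. Let $F_\bd$ be the variety of pairs consisting of $M\in R_d$ and a filtration $M=M_0\supset\ldots\supset M_r=0$ by subrepresentations with $\dimv M_{\nu-1}/M_\nu=d^\nu$. It is a vector bundle over a product of flag varieties, hence smooth and irreducible. The projection $\pi_\bd:F_\bd\rightarrow R_d$ is projective, and we set $K_\bd=R\pi_{\bd*}\Lambda$. If all $d^\nu$ lie in $Q^+$, then $\gamma$ acts compatibly on $F_\bd$ and $R_d$.

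Words in $I$ or in $\Gamma_0$ are regarded as such sequences. In particular, $\cE_w$ is the image of $\pi_w$. We write $\ext(e,d)=0$ if $\Ext^1(N,M)=0$ for some $N\in R_e$ and $M\in R_d$. The second part of the next lemma is due to Schofield \cite{Sc}.

\begin{lemma}\label{geom} $\;$
\begin{enumerate}
\item A non-empty open subset of $F_\bd$ meets the fibre over a general point of the image of $\pi_\bd$ in a dense subset.
\item If $\ext(e,d)=0$, then $\pi_{(d,e)}$ is surjective.
\item If all $d^\nu$ lie in $Q^+$ and $w=(d^1)\cdots(d^r)$, then $\pi_\bd$ has image $\cE_w$, and $\cH^0(K_w)\simeq\cH^0(K_\bd)$, compatibly with $\gamma$.
\end{enumerate}
\end{lemma}

\proof All components of a general fibre have dimension $\dim F_\bd-\dim\pi_\bd(F_\bd)$, and a proper closed subset of $F_\bd$ meets a general fibre in smaller dimension. This gives the first part.

The differential of $\pi_{(d,e)}$ at the point $N\subset M\oplus N$ has cokernel $\Ext^1(N,M)$. If this vanishes, the projective morphism $\pi_{(d,e)}$ is dominant, hence surjective.

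Since arrows increase the order on $I$, every flag of graded subspaces whose type is the word $(d^\nu)$ consists of subrepresentations. So the forgetful map $F_w\rightarrow F_\bd$ is a bundle whose fibres are products of flag varieties, and the third part follows. \hb

Let $X\subset R_d$ be irreducible and closed, and let $L$ be an irreducible local system on a smooth dense open subset $j:U\rightarrow X$. We normalize the intersection complex $\IC(X,L)$ so that it restricts to $L$ {\it in degree zero}, and write $\IC(X)$ if $L$ is trivial. By Deligne's construction (\cite{BBD}, 2.1.11),
\begin{equation}\label{ic}
\cH^m(\IC(X,L))=0\mbox{ for }m<0,\qquad\cH^0(\IC(X,L))=j_*L.
\end{equation}

By the decomposition theorem \cite{BBD}, each $K_\bd$ is a direct sum of shifts of such complexes. Let $\cP_d$ be the set of isoclasses of those occurring for some word in $\Gamma_0$ of degree $d$. For $d\in Q^+$, let $\cP_d^\gamma$ be the subset fixed by $\gamma$.

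We consider finite sums
$$A\simeq\bigoplus_{P\in\cP_d}\ \bigoplus_{m\in\ZZ}W_P^m(A)\otimes P[-m],$$
where the multiplicity spaces $W_P^m(A)$ are defined canonically by perverse cohomology. Such a complex is called symmetric if it is equipped with an action of the cyclic group generated by $\gamma$, lifting its action on $R_d$. The complexes $K_w$ for words $w$ in $I$ are of this kind. If $A$ and $P$ are both symmetric, $\gamma$ acts on $W_P^m(A)$.

For $P\in\cP_d$ and $P'\in\cP_e$, let $P*P'$ be Lusztig's induction without any shift. That is, $P\boxtimes P'$ is transported to $F_{(d,e)}$ by smooth pull-back and descent, and then $R\pi_{(d,e)*}$ is applied.

\begin{theorem}[Lusztig]\label{lus}
One can fix a symmetric structure on each $P\in\cP_d^\gamma$, and a basis $(b_P)_{P\in\cP_d^\gamma}$ of $(\cU_v^+)_d$ for each $d\in Q^+$, such that the following holds with the notation
$$[A]=\sum_{P\in\cP_d^\gamma}\ \sum_m\tr(\gamma,W_P^m(A))\,v^m\,b_P.$$
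\begin{enumerate}
\item Up to signs and powers of $v$, the $b_P$ are the elements of $\mathbf{B}$. Their $\ZZ[v,v^{-1}]$-span is a subring containing the $E_i$.
\item We have $E_w=[K_w]$ for all words $w$ in $I$, and $b_P*b_{P'}=[P*P']$.
\end{enumerate}
\end{theorem}

This is the content of (\cite{Lu1}, chapter 12 and Theorems 13.2.11, 14.2.3, 33.1.3), in the following normalization. We compose Lusztig's isomorphism with the bar involution, so that $v$ corresponds to the shift $[-1]$. For $P=\IC(X,L)$ of degree $d$, we let $b_P$ be $v^{\dim X-n(d)}$ times the class of the perverse sheaf $P[\dim X]$, where $n(d)=\sum_is_id_i(d_i-1)$. The formulas in the second part result because Lusztig shifts $K_w$ by
$$\dim F_w=n(d)-\sum_{\nu<\nu'}\langle\alpha_{i_\nu},\alpha_{i_{\nu'}}\rangle,$$
and the induction functor by $n(d+e)-n(d)-n(e)-\langle d,e\rangle$.

\begin{lemma}\label{theta}
The $\ZZ[v]$-span $\cA$ of all $b_P$ is a subring of $(\cU_v^+,*)$ containing $\cU_q^+$. The induced ring homomorphism
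$$\Theta:\cU_0^+\rightarrow\cA/v\cA$$
is bijective provided it is surjective.
\end{lemma}

\proof The complexes $K_w$ and $P*P'$ have no cohomology sheaves in negative degrees. By (\ref{ic}), their multiplicity spaces vanish for $m<0$. The traces on these spaces are integers by Theorem \ref{lus}. This proves the first claim.

The relations (\ref{serre1}), (\ref{serre2}) are defined over $\QQ(q)$. So the $\ZZ[v]$-span of the $E_w$ is $\cA'=\cU_q^+\oplus v\,\cU_q^+$, and $\cA'/v\cA'=\cU_0^+$. If $\Theta$ is surjective, then $v$ acts surjectively on each of the noetherian modules $\cA_d/\cA'_d$. It therefore acts injectively, which means that $\cA'\cap v\cA=v\cA'$. \hb

\section{The comparison map}\label{comp}

The construction of $\Phi$ is based on the following observation.

\begin{proposition}\label{key}
Let $w$ be a word in $I$ of degree $d$. Then $\IC(\cE_w)$ belongs to $\cP_d^\gamma$. For $P\in\cP_d$, the space
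$$W_P^0(K_w)\otimes H^0(R_d,P)$$
is one-dimensional with trivial action of $\gamma$ if $P=\IC(\cE_w)$, and zero otherwise.
\end{proposition}

\proof We have $W_P^m(K_w)=0$ for $m<0$, and $H^0(R_d,P[-m])=0$ for $m>0$ by (\ref{ic}). Since $F_w$ is connected, it follows that
$$\bigoplus_{P\in\cP_d}W_P^0(K_w)\otimes H^0(R_d,P)\simeq H^0(R_d,K_w)=H^0(F_w,\Lambda)=\Lambda.$$
The right hand side is spanned by the constant function $1$, which is fixed by $\gamma$. Hence exactly one $P=\IC(X,L)$ contributes, and it remains to identify it.

The irreducible local system $L$ has a non-zero global section by (\ref{ic}), so it is trivial. Regard $1$ as a global section of $\cH^0(K_w)=\pi_{w*}\Lambda$. Its support is $\pi_w(F_w)=\cE_w$. On the other hand, it is a non-zero section of the direct summand $j_*\Lambda$, and such a section has support $X$. Thus $X=\cE_w$, and this variety is $\gamma$-stable. \hb

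\begin{corollary}\label{phi}
There are signs $\epsilon_X$ for $X\in\sM$ with the following property. Define an additive map $\sigma:\cA/v\cA\rightarrow\ZZ\sM$ by $\sigma(b_{\IC(X)})=\epsilon_XX$ for $X\in\sM$, and $\sigma(b_P)=0$ for all other $P$. Then $\Phi=\sigma\Theta$ is a surjective ring homomorphism with $\Phi(w)=\cE_w$.
\end{corollary}

\proof For $X\in\sM$, the space $H^0(R_d,\IC(X))$ is one-dimensional by (\ref{ic}). Let $\epsilon_X$ be the root of unity by which $\gamma$ acts on it. By Proposition \ref{key}, the coefficient of $b_{\IC(X)}$ in $\Theta(w)$ is $\epsilon_X^{-1}$ if $X=\cE_w$, and $0$ otherwise. This coefficient is an integer, so $\epsilon_X=\pm1$, and $\sigma\Theta(w)=\cE_w$. The words span $\cU_0^+$ and $\cE_{ww'}=\cE_w*\cE_{w'}$, so $\Phi$ is multiplicative and surjective. \hb

\begin{corollary}\label{chi}
Write $E_w=\sum_Pc_{w,P}\,b_P$. Then $c_{w,P}\,\chi(b_P)$ is regular at $v=0$. Its value there is $1$ for $P=\IC(\cE_w)$, and $0$ otherwise.
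\end{corollary}

\proof For a symmetric complex $A$, put $h(A)=\sum_m\tr(\gamma,H^m(R_d,A))\,v^m$. The perverse filtration of $H^*(R_d,K_w)$ is $\gamma$-stable, with associated graded space
$$\bigoplus_{P,m}W_P^m(K_w)\otimes H^{*-m}(R_d,P).$$
The summands with $P\notin\cP_d^\gamma$ are permuted by $\gamma$ without any of them being fixed, so they do not contribute to the trace. Therefore
$$h(K_w)=\sum_{P\in\cP_d^\gamma}c_{w,P}\,h(P).$$
Now $F_w$ is a $\gamma$-equivariant vector bundle over the product, over all $x\in\Gamma_0$, of the varieties of complete flags in $k^{d_x}$. So $h(K_w)$ is a polynomial $h_d$ depending only on the degree $d$ of $w$, and $h_d(0)=1$. The linear form $b_P\mapsto h(P)/h_d$ thus takes the value $1$ on every $E_w$ of degree $d$, and hence equals $\chi$.

Consequently, $c_{w,P}\,\chi(b_P)=c_{w,P}\,h(P)/h_d$ is regular at $v=0$. Its value there is the trace of $\gamma$ on $W_P^0(K_w)\otimes H^0(R_d,P)$, which is given by Proposition \ref{key}. \hb

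\section{The kernel in infinite type}\label{ker}

To distinguish elements of $\sU$, we attach rational functions to words. The formula is a variant, for symmetrizable matrices, of the shuffle products which compute motivic Chern classes in \cite{Rim}. Let $t$ be an indeterminate. For $i<j$ with $a_{ij}\neq0$, put
$$u_{ij}(x,y)=t\,x^{|a_{ij}|}y^{-|a_{ji}|},\qquad\zeta_{ji}(y,x)=\frac{1-u_{ij}(x,y)}{1-q^{s_i|a_{ij}|}u_{ij}(x,y)}.$$
Put $\zeta_{ii}(y,x)=(y-q_ix)/(y-x)$, and let $\zeta$ be $1$ for all remaining pairs of indices.

Given a word $w=i_1\ldots i_r$ of degree $d$, take $d_i$ variables of colour $i$ for each $i\in I$, and define
$$\psi(w)=\sum\ \prod_{\nu<\nu'}\zeta_{i_\nu i_{\nu'}}(z_\nu,z_{\nu'}).$$
The sum runs over all enumerations $z_1,\ldots,z_r$ of the variables in which $z_\nu$ has colour $i_\nu$. By (\cite{Ma}, III (1.4)), we have $\psi(i^p)=\{p\}_i!$. Moreover,
\begin{equation}\label{shuffle}
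\psi(ww')=\sum\psi(w)(Y)\,\psi(w')(X)\prod_{y\in Y,\,x\in X}\zeta(y,x).
\end{equation}
Here the sum runs over the splittings of the variables into sets $Y$, $X$ of the degrees of $w$, $w'$, and $\zeta(y,x)$ is indexed by the colours of $y$ and $x$.

\begin{lemma}\label{psi}
The value $\psi_0(w)$ of $\psi(w)$ at $q=0$ depends only on the class of $w$ in $\QQ\otimes\cU_0^+$.
\end{lemma}

\proof All $\psi(w)$ are regular at $q=0$. So it suffices to show that $E_w\mapsto\psi(w)$ extends to a $\QQ(v)$-linear map on each $(\cU_v^+)_d$. By (\ref{shuffle}), we only have to check (\ref{serre1}) and (\ref{serre2}), and we may assume $a_{ij}\neq0$.

For (\ref{serre1}), put $m=1-a_{ij}$. Let $x_1,\ldots,x_m$ be the variables of colour $i$, and let $y$ be the one of colour $j$. The polynomial $D(x)=1-u_{ij}(x,y)$ has degree $m-1$, and $g(x)=\zeta_{ji}(y,x)$ equals $D(x)/D(q_ix)$. Let $S\subset\{1,\ldots,m\}$ record the variables placed to the right of $y$. The left hand side of (\ref{serre1}) is then mapped to
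$$\sum_S(-1)^{|S|}q_i^{|S|(|S|-1)/2}\prod_{a\in S,\,b\notin S}\frac{x_b-q_ix_a}{x_b-x_a}\prod_{a\in S}g(x_a)=\frac{\det\big(x_a^c-g(x_a)(q_ix_a)^c\big)}{\det(x_a^c)},$$
with rows $1\leq a\leq m$ and columns $0\leq c\leq m-1$. This equality follows by expanding the numerator into Vandermonde determinants, as in (\cite{Ma}, VI.3). Combining the columns of the numerator with the coefficients of $D$ gives the entries $D(x_a)-g(x_a)D(q_ix_a)=0$. So the determinant vanishes.

For (\ref{serre2}), the same calculation applies to the inverses of the variables of colour $j$. Here $S$ records the variables to the left of the one of colour $i$, the function $1-u_{ij}$ is viewed as a polynomial in $y^{-1}$, and one uses $s_i|a_{ij}|=s_j|a_{ji}|$. \hb

Assume now that $C$ is not of finite type. By (\cite{Ka2}, Theorem 4.3), there exists a non-zero $e\in Q^+$ such that $\sum_ja_{ij}e_j\leq0$ for all $i\in I$. Fix such an $e$, and let $d$ be its Coxeter transform, defined by
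\begin{equation}\label{cox}
\langle\alpha_i,d\rangle=-\langle e,\alpha_i\rangle\mbox{ for all }i\in I.
\end{equation}
The next proof uses dimension counts of the kind introduced in \cite{Ka1,Sc}.

\begin{lemma}\label{extzero}
We have $d\in Q^+$ and $\ext(e,d)=0$.
\end{lemma}

\proof For a vertex $x$ in the orbit $i$, the number $c_x=\langle e,x\rangle+\langle x,e\rangle$ equals $\sum_ja_{ij}e_j\leq0$. Let $f\leq e$ be any dimension vector of $\Gamma$, and write $f_x=\lambda_xe_x$ with $0\leq\lambda_x\leq1$. Then
$$2\langle f,f\rangle=\sum_x\lambda_x^2e_xc_x+\sum_{x\rightarrow y}e_xe_y(\lambda_x-\lambda_y)^2\geq\sum_xe_xc_x=2\langle e,e\rangle.$$

Consider the triples $(M,N,g)$ with $M,N\in R_e$ and $g\in\Hom(M,N)$ such that $\dimv\ker g=f$. The underlying graded linear maps $g$ form a variety of dimension $\sum_x(e_x^2-f_x^2)$. For fixed $g$, each arrow $x\rightarrow y$ imposes $e_xe_y-f_xf_y$ independent linear conditions on $(M,N)$. So these triples form a variety of dimension
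$$2\dim R_e+\langle e,e\rangle-\langle f,f\rangle\leq2\dim R_e.$$
As this holds for every $f$, there exist $M,N\in R_e$ with $\Hom(M,N)=0$.

The representation $M$ has no projective summand, since a summand $P_x$ would give $\Hom(P_x,N)=N_x\neq0$. Hence $\langle f,\dimv\tau M\rangle=-\langle e,f\rangle$ for all $f\in\ZZ\Gamma_0$. The Euler form is non-degenerate and $\gamma$-invariant, so $\dimv\tau M$ is $\gamma$-fixed and equals $d$. By the Auslander-Reiten formula, $\Ext^1(N,\tau M)$ is dual to $\Hom(M,N)=0$. \hb

\begin{proposition}\label{noninj}
The element $(d)\cdot(e)-(d+e)$ lies in $\ker\Phi$ and is non-zero in $\QQ\otimes\cU_0^+$.
\end{proposition}

\proof By Lemmas \ref{extzero} and \ref{geom}, both words are mapped to $R_{d+e}$ by $\Phi$. For all $f\in Q^+$, we have $\psi((f))=\prod_i\{f_i\}_i!$, and thus $\psi_0((f))=1$. By Lemma \ref{psi}, it suffices to show that $\psi_0((d)(e))\neq1$. By (\ref{shuffle}),
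$$\psi_0((d)(e))=\sum\ \prod_i\prod_{x\in X_i,\,y\in Y_i}\frac{y}{y-x}\ \prod_{i<j,\ a_{ij}\neq0}\ \prod_{x\in X_i,\,y\in Y_j}(1-u_{ij}(x,y)).$$
The sum runs over the splittings of the variables of each colour $i$ into sets $X_i$, $Y_i$ of sizes $e_i$, $d_i$. Put
$$p_i=\sum_{j>i}|a_{ij}|d_j,\qquad r_i=\sum_{j<i}|a_{ij}|e_j,\qquad m=\sum_{i<j,\ a_{ij}\neq0}e_id_j.$$
Equation (\ref{cox}) says that $p_i+r_i=d_i+e_i$. For the smallest $i$ with $e_i>0$, we have $r_i=0$ and thus $p_i>0$. Hence $m>0$.

Let $Z_i$ be the product of all variables of colour $i$. Up to sign, the coefficient of $t^m$ in $\psi_0((d)(e))$ is the product over $i\in I$ of the sums
$$\sum_{X_i,Y_i}\ \prod_{x\in X_i}x^{p_i}\prod_{y\in Y_i}y^{-r_i}\prod_{x\in X_i,\,y\in Y_i}\frac{y}{y-x}\ =\ Z_i^{p_i-d_i}\sum_{X_i,Y_i}\ \prod_{x\in X_i,\,y\in Y_i}\frac{x}{y-x}.$$
By (\ref{shuffle}), the last sum is $\pm\psi_0(i^{e_i}i^{d_i})=\pm1$. So the coefficient of $t^m$ is non-zero. \hb

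\section{Straightening in affine type}\label{aff}

In this section, $C$ is indecomposable of affine type. The components of $\Gamma$ are permuted transitively by $\gamma$, so their number divides every $s_i$, and $\Gamma$ is connected. A positive null vector of $C$ gives a positive radical vector for $\Gamma$. Thus $\Gamma$ is an extended Dynkin quiver.

We recall its representation theory from (\cite{Ri1}, 3.6) and \cite{Ka1}. Let $\partial d=\langle\delta,d\rangle$ be the defect. We distinguish four classes of representations:
\begin{center}
1: preprojective,\quad 2: regular without homogeneous summands,\\
3: homogeneous regular,\quad 4: preinjective.
\end{center}
\begin{itemize}
\item Each class is closed under extensions. A non-zero representation has negative defect in class 1, defect zero in classes 2 and 3, and positive defect in class 4.
\item If $M$ lies in an earlier class than $M'$, then $\Ext^1(M,M')=0=\Hom(M',M)$.
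\item The classes 1, 2 and 4 contain only finitely many isoclasses of each dimension vector.
\item The set $X(0,l)$ is open and dense in $R_{l\delta}$.
\item The general representation of any dimension vector is $N_1\oplus N_2\oplus H\oplus N_4$, where $H\in X(0,l)$ and $N_c$ is a fixed rigid representation (one without self-extensions) of class $c$. There are no extensions between different ones of these four summands.
\end{itemize}

The varieties $X(N,l)$ are smooth and irreducible. Ordering the homogeneous summands defines a connected Galois covering of $X(N,l)$ with group $\mathfrak{S}_l$. So each partition $\lambda$ of $l$ gives an irreducible local system $L_\lambda$.

\begin{theorem}[Lusztig \cite{Lu2}, Li and Lin \cite{LL}]\label{class}
The set $\cP_d$ consists of the pairwise non-isomorphic complexes
$$P(N,\lambda)=\IC(\overline{X(N,|\lambda|)},L_\lambda),$$
where $N$ is aperiodic and $\dimv N+|\lambda|\delta=d$.
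\end{theorem}

The action of $\gamma$ lifts to the coverings and commutes with $\mathfrak{S}_l$. Hence $P(N,\lambda)$ lies in $\cP_d^\gamma$ if and only if $N$ is symmetric.

For a sequence $\bd=(d^1,\ldots,d^r)$ in $Q^+$, we abbreviate $\Theta((d^1)\cdots(d^r))$ to $\Theta(\bd)$. We write $\bd\equiv\bd'$ if $\Theta(\bd)=\Theta(\bd')$. By Lemma \ref{theta}, this relation is compatible with concatenation.

Let $X$ be the image of $\pi_\bd$. On a sufficiently small smooth, dense, open and $\gamma$-stable subset $j:U\rightarrow X$, the sheaf $\pi_{\bd*}\Lambda$ restricts to a local system $\cS_\bd$. Its stalks are the spaces of functions on the sets of connected components of the fibres.

\begin{lemma}\label{stein}
Let $w=(d^1)\cdots(d^r)$. Every $P$ with $W_P^0(K_w)\neq0$ has support $X$, and
$$\cS_\bd\simeq\bigoplus_LW^0_{\IC(X,L)}(K_w)\otimes L.$$
In particular, $\Theta(\bd)$ depends only on $X$ and on $\cS_\bd$ with its action of $\gamma$.
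\end{lemma}

\proof By Lemma \ref{geom} and (\ref{ic}), we have $\pi_{\bd*}\Lambda\simeq\bigoplus_PW_P^0(K_w)\otimes\cH^0(P)$. Shrink $U$ so that it misses the supports of these summands which are smaller than $X$. The open subset $j':\pi_\bd^{-1}(U)\rightarrow F_\bd$ is dense, so $\Lambda\rightarrow j'_*\Lambda$ is injective. Applying $\pi_{\bd*}$, we see that $\pi_{\bd*}\Lambda\rightarrow j_*\cS_\bd$ is injective. Hence no non-zero summand vanishes on $U$, and the claims follow by restriction to $U$. \hb

The next lemma takes the place of the straightening rule of (\cite{Re3}, Proposition 2.7).

\begin{lemma}\label{merge}
Let $d,e\in Q^+$ with $\ext(e,d)=0$. If $d$ or $e$ is the dimension vector of a rigid representation, then $(d,e)\equiv(d+e)$.
\end{lemma}

\proof The map $\pi_{(d,e)}$ is surjective by Lemma \ref{geom}. By Lemma \ref{stein}, it suffices to show that its general fibre is connected. Suppose that $N\in R_e$ is rigid. The points of $F_{(d,e)}$ whose subrepresentation is isomorphic to $N$ form a non-empty open subset. Its intersection with the fibre over $M$ is the image of the open set of injections in $\Hom(N,M)$. For general $M$, this intersection is thus irreducible, and it is dense in the fibre by Lemma \ref{geom}. The other case is dual. \hb

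A non-zero $d\in Q^+$ is called a block of class $c\in\{1,2,4\}$ if it is the dimension vector of a rigid representation of class $c$. The positive multiples of $\delta$ are the blocks of class 3. A sequence of blocks is called standard if the classes increase weakly. It then has the form
\begin{equation}\label{standard}
\bd=(\bd_1,\bd_2,\mu_1\delta,\ldots,\mu_r\delta,\bd_4),
\end{equation}
where $\bd_c$ is a sequence of blocks of class $c$.

\begin{lemma}\label{straight}
Every sequence in $Q^+$ is equivalent to a standard one.
\end{lemma}

\proof For $d\in Q^+$, consider the general representation $N_1\oplus N_2\oplus H\oplus N_4$ of dimension vector $d$. The dimension vectors of the four summands are determined by $d$, hence are $\gamma$-fixed. Three applications of Lemma \ref{merge} give
\begin{equation}\label{gendec}
(d)\equiv(\dimv N_1,\dimv N_2,l\delta,\dimv N_4),
\end{equation}
where zero entries are omitted. So every sequence is equivalent to a sequence of blocks.

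Let $|d|$ denote the total dimension. Among the finitely many sequences of blocks in a given equivalence class, choose one maximizing
$$\rho(\bd)=\sum_{\nu<\nu'}\big(|d^\nu|\,\partial d^{\nu'}-|d^{\nu'}|\,\partial d^\nu\big).$$
Suppose that it has consecutive entries $(d,e)$ such that $d$ is of a later class than $e$. Then $\ext(e,d)=0$, and at most one of the two blocks is of class 3. So $(d,e)\equiv(d+e)$ by Lemma \ref{merge}.

Replace $(d,e)$ by the sequence $\mathbf{f}$ attached to $d+e$ in (\ref{gendec}). By bilinearity, this changes $\rho$ by $\rho(\mathbf{f})-\rho(d,e)$. The signs of the defects show that $\rho(\mathbf{f})\geq0$, and that $\rho(d,e)<0$ unless $d$ and $e$ have classes 3 and 2. By maximality, only this last case occurs.

Thus the blocks of class 1 come first, and those of class 4 come last. For blocks $d$, $e$ of classes 3 and 2, we have $\ext(e,d)=0=\ext(d,e)$, so $(d,e)\equiv(d+e)\equiv(e,d)$. This allows us to reorder the remaining blocks. \hb

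Triangularity properties like the next one are familiar from the construction of affine canonical bases; see \cite{LXZ}, and \cite{XX} for non-symmetric types.

\begin{lemma}\label{value}
Let $\bd$ be a standard sequence as in (\ref{standard}), and let $\mu$ be the partition of $l=\sum_\nu\mu_\nu$ with parts $\mu_\nu$.
\begin{enumerate}
\item For $c=1,2,4$, the image of $\pi_{\bd_c}$ is the orbit closure of a symmetric representation $N_c$ of class $c$.
\item The representation $N=N_1\oplus N_2\oplus N_4$ is aperiodic, and $\pi_\bd$ has image $\overline{X(N,l)}$.
\item The element $\Theta(\bd)$ depends only on $(N,\mu)$. With respect to the dominance order, it lies in
$$\pm b_{P(N,\mu)}+\sum_{\lambda>\mu}\ZZ\,b_{P(N,\lambda)}.$$
\end{enumerate}
\end{lemma}

\proof At a general point of $F_{\bd_c}$, all subquotients are rigid of class $c$, so the representation is of class $c$. There are only finitely many such orbits. Hence one of them is dense in the irreducible and $\gamma$-stable image of $\pi_{\bd_c}$, which proves the first part. The preimage of this orbit is irreducible, and the stabilizer $\mathrm{Aut}(N_c)$ is connected. Therefore the fibre $\pi_{\bd_c}^{-1}(N_c)$ is connected.

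Coarsen each flag of type $\bd$ to a flag with four steps, one for each class. Let $F^\circ\subset F_\bd$ be the open subset on which the four subquotients are $N_1$, $N_2$, some $H\in X(0,l)$, and $N_4$. Such a filtration splits, so $\pi_\bd(F^\circ)=X(N,l)$. Hence the image of $\pi_\bd$ is $\overline{X(N,l)}$. By Proposition \ref{key} and Theorem \ref{class}, $N$ is aperiodic.

Let $M=N\oplus H\in X(N,l)$. By the vanishing of homomorphisms, a flag in $M$ belongs to $F^\circ$ exactly if it passes through the subrepresentations
$$N_4\subset H\oplus N_4\subset N_2\oplus H\oplus N_4.$$
This is a closed condition. For general $M$, it therefore holds on the whole fibre by Lemma \ref{geom}, and
$$\pi_\bd^{-1}(M)=\pi_{\bd_1}^{-1}(N_1)\times\pi_{\bd_2}^{-1}(N_2)\times\pi_{(\mu_1\delta,\ldots,\mu_r\delta)}^{-1}(H)\times\pi_{\bd_4}^{-1}(N_4).$$

A subrepresentation of $H$ of defect zero is regular, so it is the sum of some of the $l$ summands of $H$. The connected components of $\pi_\bd^{-1}(M)$ thus correspond to the ordered partitions of the set of these summands into subsets of sizes $\mu_1,\ldots,\mu_r$. This correspondence is compatible with monodromy and with $\gamma$.

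Hence $\cS_\bd$ is the local system attached to the permutation module on $\mathfrak{S}_l/\mathfrak{S}_\mu$. Together with its action of $\gamma$, it depends only on $(N,\mu)$. By Young's rule, $L_\mu$ occurs in it once, and all other constituents are of the form $L_\lambda$ with $\lambda>\mu$. Now apply Lemma \ref{stein}. The coefficient of $b_{P(N,\mu)}$ is both an integer and a root of unity, hence $\pm1$. \hb

For the tubes, the proof of the following lemma adapts an argument for cyclic quivers from \cite{Ri2,DD}.

\begin{lemma}\label{exist}
Every symmetric aperiodic representation $N$ arises as in Lemma \ref{value} from suitable sequences $\bd_1,\bd_2,\bd_4$.
\end{lemma}

\proof We can treat the three classes separately. If $N$ is preprojective, write $N=\bigoplus_{m\geq0}\tau^{-m}V_m$ with $V_m$ projective. The summands are symmetric, and $\Ext^1(\tau^{-m}V_m,\tau^{-m'}V_{m'})=0$ for $m\leq m'$. So their non-zero dimension vectors, in order of increasing $m$, form a suitable sequence. The preinjective case is dual.

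Let $N\neq0$ be of class 2. We use induction on its dimension. Denote by $S[m]$ the indecomposable with regular top $S$ and regular length $m$; its regular radical is $(\tau S)[m-1]$. For regular simples $S,S'$ and $m\geq1$, the space $\Ext^1(S,S'[m])$ is one-dimensional if $S'\simeq\tau S$, and zero otherwise.

Call a pair $(S,m)$ with $m\geq1$ good if $S[m]$ is a summand of $N$, but no $(\tau S)[m']$ with $m'\geq m$ is. Good pairs exist, by aperiodicity applied to the summands of maximal regular length. Choose a good pair with $m$ minimal, and let $\Omega$ be the $\gamma$-orbit of its first entry. Then $(S,m)$ is good for all $S\in\Omega$. In particular, $\Omega$ and $\tau\Omega$ are disjoint, so $T=\bigoplus_{S\in\Omega}S$ is rigid and symmetric.

For each $S\in\Omega$, replace one summand $S[m]$ of $N$ by $(\tau S)[m-1]$. This gives a symmetric representation $N'$ and an exact sequence
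$$\xi:\quad0\rightarrow N'\rightarrow N\rightarrow T\rightarrow0.$$
We claim that $N'$ is aperiodic. Suppose that a full $\tau$-orbit consists of summands of $N'$. One of its members is not a summand of $N$, so it is $(\tau S)[m-1]$ for some $S\in\Omega$, and $m\geq2$. Then $S[m-1]$ is a summand of $N'$, and also of $N$ because $S\notin\tau\Omega$. So $(S,m-1)$ is good, contrary to the choice of $m$.

For $S\in\Omega$, every summand of $N'$ with regular top $\tau S$ is a quotient of $(\tau S)[m-1]$. Since $\Ext^1(S,\_)$ is right exact, the linear map
$$\mathrm{End}(N')\rightarrow\Ext^1(T,N'),\qquad f\mapsto f\xi$$
is surjective. Thus $\mathrm{Aut}(N')\,\xi$ is dense, and the general extension of $T$ by $N'$ is isomorphic to $N$. By induction, there is a suitable sequence $\bd'$ for $N'$. Then $(\dimv T,\bd')$ is suitable for $N$. \hb

\section{Proofs of the results of section \ref{state}}\label{proofs}

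We begin with the Realization Theorem, since it removes the restriction on $k$.

{\bf Proof of Theorem \ref{real}:} The product $c_{w,b}\,\chi(b)$ does not change when $b$ is rescaled. So Theorem \ref{lus} and Corollary \ref{chi} give the statements on its value at $v=0$. They also show that, for $k=\overline{\mathbf{F}}_p$, the element $b(w)$ is the member of $\mathbf{B}$ proportional to $b_{\IC(\cE_w)}$. Since $\cE_w$ is the support of $\IC(\cE_w)$, the claimed equivalence holds over $\overline{\mathbf{F}}_p$ for every prime $p$.

The signed canonical basis is characterized within $\cU_v^+$ (\cite{Lu1}, Theorem 14.2.3). So the condition $b(w)=b(w')$ involves neither $p$ nor $(\Gamma,\gamma)$. For fixed words, the equality $\cE_w=\cE_{w'}$ is a first order sentence about the field $k$. Its truth value is the same for all $\overline{\mathbf{F}}_p$, and hence for all algebraically closed fields by the Lefschetz principle. \hb

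{\bf Proof of Theorem \ref{dqg}:} By Theorem \ref{real}, we may take $k=\overline{\mathbf{F}}_p$. The first part is then Corollary \ref{phi}. If $C$ is not of finite type, Proposition \ref{noninj} shows that neither $\Phi$ nor $\QQ\otimes\Phi$ is injective.

If $C$ is of finite type, $\Gamma$ is a Dynkin quiver. There are finitely many orbits in $R_d$, and their stabilizers are connected. So every $P\in\cP_d^\gamma$ is of the form $\IC(X)$, where $X$ is the orbit closure of a symmetric representation. By (\cite{Re3}, Lemma 4.6), each symmetric representation is an iterated generic extension of symmetrized simples, that is, $X\in\sM$. Hence the map $\sigma$ of Corollary \ref{phi} is bijective. Then $\Theta=\sigma^{-1}\Phi$ is surjective, and so bijective by Lemma \ref{theta}. Thus $\Phi$ is an isomorphism. \hb

{\bf Proof of Theorem \ref{para}:} For each symmetric aperiodic $N$, choose sequences $\bd_1,\bd_2,\bd_4$ by Lemma \ref{exist}. Let $w_N$ and $w'_N$ be the words attached to $(\bd_1,\bd_2)$ and $\bd_4$. By Lemma \ref{value} and Theorem \ref{class}, the elements $\Theta(u(N,\mu))$ are related to the basis $(b_P)$ of $\cA/v\cA$ by a triangular integral matrix with diagonal entries $\pm1$. So they form a $\ZZ$-basis.

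In particular, $\Theta$ is surjective, hence an isomorphism by Lemma \ref{theta}. The $u(N,\mu)$ therefore form a basis of $\cU_0^+$. By Lemmas \ref{straight} and \ref{value}, every word has the same image under $\Theta$ as some $u(N,\mu)$. So this basis is all of $\sU$. The formula for $\Phi(u(N,\mu))$ is contained in Lemma \ref{value}, and the first two parts are proved.

The varieties $\overline{X(N,l)}$ are pairwise distinct. Hence $\ker\Phi$ is spanned by the differences $u(N,\mu)-u(N,\mu')$ with $|\mu|=|\mu'|$. The elements $(l\delta)-(\delta)^l$ are among these differences. Modulo the ideal they generate, $u(N,\mu)$ equals $w_N\cdot(\delta)^{|\mu|}\cdot w'_N$, which depends only on $N$ and $|\mu|$. This proves the third part. \hb

\end{document}
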